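\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gram}{Gram}

\title{The empirical spectral distribution of random matrix polynomials\\ of arbitrary size and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n\times n$ matrix polynomials of degree $k$ whose coefficients have independent entries and carry arbitrary scalar weights. Barbarino and Noferini found the limit of their empirical spectral distribution (ESD) for fixed $k$, and also for $k\to\infty$ when the entries have bounded densities and $n$ grows at most polynomially in $k$. They conjectured that the growth restriction is unnecessary. We prove this conjecture, and we also treat discrete entries. For centred entries of unit variance with uniformly integrable squares, and for all $n$, $k$ and weights, the ESD is close to an explicit measure except with probability $O(e^{-cnm})$, where $m\ge1$ counts the nearly dominant weights. The order of the exponent is optimal, and $nm\to\infty$ is necessary and sufficient for universality unless the limit is carried by $\{0,\infty\}$. For Kac, Weyl, elliptic and hyperbolic weights $m$ is of order $k$, so the approximation holds almost surely as soon as $nk\to\infty$. The main tool is a small ball inequality for several correlated random determinants, which requires no moment assumption.
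\end{abstract}

\section{Introduction}\label{sec:intro}

The global distribution of the roots of a random polynomial, and that of the eigenvalues of a random matrix or pencil, depend very little on the law of the data. For scalar polynomials with weighted i.i.d.\ coefficients a logarithmic moment is enough: see Ibragimov and Zaporozhets \cite{IZ}, Kabluchko and Zaporozhets \cite{KZ}, and Bloom and Dauvergne \cite{BD}, who obtained almost sure convergence. A finite variance is enough for the circular law of matrices \cite{TVK} and for the spherical law of pencils \cite{Bo}.

Matrix polynomials connect these problems. Throughout the paper $n,k\ge1$ and
\begin{equation}\label{eq:P}
P(z)=\sum_{j=0}^k\alpha_jC_jz^j,\qquad C_j=(\xi_{jil})_{i,l=1}^n,
\end{equation}
where $\alpha\in\C^{k+1}\setminus\{0\}$ is a deterministic vector of weights and the entries $\xi_{jil}$ are independent complex random variables, not necessarily with the same law. We call $P$ \emph{regular} if $\det P\not\equiv0$. It then has $nk$ eigenvalues on the Riemann sphere $\widehat\C$: the roots of $\det P$, and $\infty$ with multiplicity $nk-\deg\det P$. The \emph{empirical spectral distribution} (ESD) $\mu_P$ gives mass $1/(nk)$ to each of them. Set
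\[
S_\alpha(z)=\sum_{j=0}^k|\alpha_j|^2|z|^{2j},\qquad U_\alpha(z)=\frac1{2k}\ln S_\alpha(z),
\]
and let $\mu_\alpha$ be the probability measure on $\widehat\C$ that equals $\frac1{2\pi}\Delta U_\alpha$ on $\C$ and has its remaining mass at $\infty$. We fix a metric $\dist$ for the weak convergence of probability measures on $\widehat\C$. If $P$ is not regular we put $\dist(\mu_P,\cdot)=\infty$, so that singularity always counts as a failure.

Barbarino and Noferini \cite{BN} studied \eqref{eq:P} with centred entries of unit variance, identically distributed within each coefficient. They proved that $\mu_P\to\mu_\alpha$ almost surely when $n\to\infty$ and $k$ is fixed. For $k\to\infty$ they obtained the almost sure limit under two more assumptions: the entries have uniformly bounded densities, and $n$ is bounded by a power of $k$. They conjectured that their limits hold for any function $n(k)$, and listed weaker density assumptions, infinite eigenvalues and non-zero means as directions for further work. Monic models are studied in \cite{BNm} for Gaussian entries, and by Shah and Zeng \cite{SZ} for correlated entries; the latter take the limit $n\to\infty$ at fixed degree, and only afterwards let the degree grow.

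Here we cover all pairs $(n,k)$ with a single estimate. Some condition on the weights is unavoidable for discrete entries: if $n$ is fixed, then $C_0+C_kz^k$ may vanish with a probability that does not depend on $k$. The relevant quantity is the \emph{number of nearly dominant weights}
\begin{equation}\label{eq:m}
m_\delta(\alpha)=\min_{\delta\le r\le1/\delta}\#\Big\{j:\ |\alpha_j|r^j\ge e^{-\delta k}\max_i|\alpha_i|r^i\Big\},\qquad 0<\delta<1 .
\end{equation}
One always has $1\le m_\delta(\alpha)\le k+1$. Our main results are the following.

\begin{theorem}\label{thm:main}
Let $\omega(L)$ decrease to $0$ as $L\to\infty$, and suppose that every entry $\xi$ satisfies
\begin{equation}\label{eq:UI}
\E\xi=0,\qquad \E|\xi|^2=1,\qquad \E\big[|\xi|^2\mathbf 1_{|\xi|>L}\big]\le\omega(L)\quad\text{for all }L>0 .
\end{equation}
For every $\ve>0$ there are $\delta,c,K>0$, depending only on $\ve$ and $\omega$, such that for all $n$, $k$ and $\alpha$,
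\begin{equation}\label{eq:main}
\PP\big(\dist(\mu_P,\mu_\alpha)>\ve\big)\le K\exp\big(-c\,n\,m_\delta(\alpha)\big).
\end{equation}
\end{theorem}

Condition \eqref{eq:UI} is automatic if the entries are drawn from finitely many fixed laws with mean zero and variance one. For large degrees much less is needed. Write $\LL(\xi,t)=\sup_{w\in\C}\PP(|\xi-w|\le t)$ for the concentration function.

\begin{theorem}\label{thm:k}
Let $a,B>0$, $0<q<1$ and $0<p\le2$, and suppose that every entry $\xi$ satisfies
\[
\LL(\xi,a)\le1-q,\qquad \E|\xi|^p\le B .
\]
For every $\ve>0$ there are $\delta,c,K,k_0>0$, depending only on $\ve,a,q,p,B$, such that \eqref{eq:main} holds for all $\alpha$ whenever
\[
k\ge k_0\qquad\text{and}\qquad(2-p)\ln n\le\delta k .
\]
If in addition $\LL(\xi,t)\le Mt$ for all $t>0$ and all entries, then the right-hand side of \eqref{eq:main} can be replaced by $Ke^{-cnk}$, with constants that also depend on $M$.
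\end{theorem}

For $p=2$ there is no restriction on $n$. The last hypothesis holds for laws with a bounded density on $\R$ or on $\C$.

\begin{theorem}\label{thm:iff}
Let $(n_t,k_t,\alpha^{(t)})_{t\ge1}$ be a sequence of sizes, degrees and weights such that $\mu_{\alpha^{(t)}}\to\mu$, where $\mu(\C\setminus\{0\})>0$. The following are equivalent.
\begin{enumerate}
\item For every law with mean zero and variance one, the ESDs of the corresponding matrix polynomials with i.i.d.\ entries converge to $\mu$ in probability.
\item $n_t\,m_\delta(\alpha^{(t)})\to\infty$ for every $\delta\in(0,1)$.
\end{enumerate}
\end{theorem}

Weights $\alpha^{(k)}\in\C^{k+1}$, $k\ge1$, are said to have a \emph{continuous profile} $v:[0,1]\to\R$ if $v$ is continuous and $\max_j\big|\frac1k\ln|\alpha_j^{(k)}|-v(j/k)\big|\to0$. This is the case for the Kac, Weyl, elliptic and hyperbolic weights.

\begin{corollary}\label{cor:as}
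The following hold almost surely, however the matrix polynomials involved are coupled.
\begin{enumerate}
\item Under \eqref{eq:UI}, for any degrees $k=k(n)$ and any weights, $\dist(\mu_P,\mu_\alpha)\to0$ as $n\to\infty$.
\item Let $P_{n,k}$ have size $n$ and weights $\alpha^{(k)}$. If the weights have a continuous profile and \eqref{eq:UI} holds, then $\dist(\mu_{P_{n,k}},\mu_{\alpha^{(k)}})\to0$ as $nk\to\infty$.
\item Let the entries have uniformly bounded second moments and uniformly bounded densities. Suppose that $\alpha_k^{(k)}\ne0$, that $U_{\alpha^{(k)}}-\frac1k\ln|\alpha_k^{(k)}|\to U$ almost everywhere, and that $\Delta U=2\pi\mu$ for a probability measure $\mu$ on $\C$. Then $\sup_{n\ge1}\dist(\mu_{P_{n,k}},\mu)\to0$ as $k\to\infty$.
\end{enumerate}
\end{corollary}

Item 1 contains \cite[Theorem 1.1]{BN}. Item 3 contains \cite[Theorem 1.2]{BN} and proves the conjecture. Item 2 removes the density assumption for all the families considered there. The exponent in \eqref{eq:main} and the growth condition in Theorem \ref{thm:k} are of optimal order (Remarks \ref{rem:exp} and \ref{rem:heavy}).

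The proofs use neither linearizations nor estimates on the least singular value of $P(z)$. We compare $|\det P(z)|^2$ with its expectation $n!\,S_\alpha(z)^n$. Han and Song \cite{HS} use a second moment in this way for matrices with a variance profile, under a condition on the entries that excludes atoms. As in the scalar case \cite{BD}, upper bounds are easy, and subharmonicity reduces the problem to lower bounds at finitely many points. The new ingredient is Theorem \ref{thm:det}, which shows that $m$ correlated determinants are all small with probability at most $e^{-cnm}$.

The case $m=1$ of that theorem includes the exponential bound on the singularity probability due to Kahn, Koml\'os and Szemer\'edi \cite{KKS}, extended to general entries by Bourgain, Vu and Wood \cite{BVW}. The idea of comparing a row with a lazier one comes from \cite{KKS} and rests on the work of Hal\'asz \cite{Ha}; see also \cite{TV}. Hunter, Kwan and Sauermann \cite{HKS} iterate such a comparison one row at a time. They also remark that their scheme gives an exponential small ball bound at radius $n^{(1/2-\ve)n}$ for sign matrices. We need the radius $c^n\sqrt{n!}$ and a gain proportional to $m$. To get them we combine a multidimensional comparison inequality with a random deletion of rows.

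Section \ref{sec:background} collects background material, and Section \ref{sec:det} contains the bounds on determinants. Theorems \ref{thm:k}, \ref{thm:main} and \ref{thm:iff} are proved in Sections \ref{sec:k}, \ref{sec:n} and \ref{sec:iff} respectively, and Section \ref{sec:further} lists some open questions. The proofs of the more routine lemmas are in the appendices.

\section{Mathematical background}\label{sec:background}

We write $N=nk$ and $\C^*=\C\setminus\{0\}$. The norm $\|\cdot\|$ is the Euclidean or the spectral norm, and $X\succeq Y$ means that $X-Y$ is positive semidefinite. For a list $W$ of vectors, $\Gram(W)$ is the determinant of its Gram matrix, with $\Gram(\emptyset)=1$.

\subsection{Logarithmic potential}

The function $U_\alpha$ is a convex function of $\ln|z|$ with slope in $[0,1]$. In particular it is $1$-Lipschitz in $\ln|z|$, whatever the weights. Define
\[
u_P(z)=\frac1{2N}\ln\frac{|\det P(z)|^2}{n!},\qquad\text{so that}\qquad e^{2N(u_P-U_\alpha)}=\frac{|\det P|^2}{n!\,S_\alpha^n}\quad\text{on }\C^* .
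\]
If $P$ is regular, then $u_P$ is subharmonic and $\Delta u_P=2\pi\mu_P$ on $\C$. Let $\sigma$ be the measure on $\C^*$ with density $|z|^{-2}$. The next lemma is deterministic and is proved in Appendix \ref{app:pot}.

\begin{lemma}\label{lem:pot}
For every $\ve>0$ there are $\eta\in(0,1/4)$, an annulus $\Omega=\{1/R\le|z|\le R\}$ with $R>1$, and a finite family of arcs $\Gamma\subset\Omega$ of the form $\{z_0e^{i\theta}:|\theta|\le\eta\}$, with the following property. For all $n,k,\alpha$ and $P$, the conditions
\begin{enumerate}
\item[(a)] $\int_\Omega(u_P-U_\alpha)^+\dd\sigma\le\eta\,\sigma(\Omega)$,
\item[(b)] $\max_\Gamma(u_P-U_\alpha)\ge-\eta$ for every arc $\Gamma$ of the family,
\end{enumerate}
imply that $P$ is regular and $\dist(\mu_P,\mu_\alpha)\le\ve$.
\end{lemma}

\subsection{Trigonometric polynomials}

We use Tur\'an's lemma in the following form \cite{Na}. There is an absolute constant $A_0\ge1$ such that, for every set $J$ of $m$ integers, every interval $I$ of length $2\eta\le1$ and all $c_j\in\C$,
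\begin{equation}\label{eq:turan}
\sum_{j\in J}|c_j|\le(A_0/\eta)^{m-1}\sup_{\theta\in I}\Big|\sum_{j\in J}c_je^{ij\theta}\Big| .
\end{equation}

\begin{lemma}\label{lem:vand}
If $I$ is closed, there are $\theta_1,\dots,\theta_m\in I$ such that the least singular value of the matrix $(e^{ij\theta_s})_{s\le m,\,j\in J}$ is at least $(\eta/A_0)^{m-1}/\sqrt m$.
\end{lemma}

\begin{proof}
Choose the points so as to maximize the modulus of the determinant. The maximum is positive, since the exponentials are linearly independent on $I$. By Cramer's rule, every $g=\sum_{j\in J}c_je^{ij\theta}$ satisfies $\sup_I|g|\le\sum_s|g(\theta_s)|\le\sqrt m\,\|(g(\theta_s))_s\|$. Now apply \eqref{eq:turan}.
\end{proof}

\subsection{Probability theory}

The following two lemmas are proved in Appendix \ref{app:prob}. The first is a variant of the Bernoulli decompositions of \cite{AGKW}.

\begin{lemma}\label{lem:two}
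If $\LL(\xi,1)\le1-q$, then the law of $\xi$ is a mixture of laws of variables $h+b\chi$, where $h,b\in\C$ are constants, $|b|\ge1$, and $\chi$ is a $\{0,1\}$-valued variable of variance at least $q/4$.
\end{lemma}

\begin{lemma}\label{lem:anti}
Condition \eqref{eq:UI} implies $\LL(\xi,1/2)\le1-q$ for some $q=q(\omega)>0$.
\end{lemma}

We also need Talagrand's inequality \cite{Ta}. If $x\in\C^n$ has independent coordinates of modulus at most $L$, and $F$ is convex and $1$-Lipschitz, then
\begin{equation}\label{eq:tal}
\PP\big(|F(x)-\operatorname{med}F(x)|\ge t\big)\le4e^{-t^2/(16L^2)},
\end{equation}
where $\operatorname{med}$ denotes a median.

\section{Lower bounds on random determinants}\label{sec:det}

\begin{theorem}\label{thm:det}
For every $q\in(0,1)$ there is $c_q>0$ with the following property. Let $k\ge0$, and let $C_0,\dots,C_k$ be $n\times n$ matrices whose entries are independent and satisfy $\LL(\xi_{jil},a)\le1-q$. Let $T$ be a deterministic $m\times(k+1)$ matrix with $TT^*\succeq\tau^2I_m$, $\tau>0$, and put $A_s=\sum_jT_{sj}C_j$. Then
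\[
\PP\Big(\max_{1\le s\le m}|\det A_s|^2\le(c_qa^2\tau^2)^n\,n!\Big)\le e^{-c_qnm}.
\]
\end{theorem}

The hypotheses are unaffected if constants are added to the entries. The matrices $A_s$ may be strongly dependent: for discrete entries, one of them can determine all the others.

\subsection{A comparison inequality}

The integration by parts in the next proof is Bogoliubov's inequality, familiar from the Mermin--Wagner theorem \cite{MW}.

\begin{lemma}\label{lem:comp}
Let $0<w\le1$. Let $\chi_1,\dots,\chi_L$ and $\zeta_1,\dots,\zeta_L$ be two families of independent real variables such that
\[
|\E e^{iu\chi_\nu}|\le e^{-w(1-\cos u)},\qquad \E e^{iu\zeta_\nu}=e^{-\frac w2(1-\cos u)}\qquad(u\in\R).
\]
Let $f_0,\dots,f_L\in\C^D$ and $Q=\sum_{\nu\ge1}f_\nu f_\nu^*$. Then
\[
\E\,e^{-\|f_0+\sum_\nu\chi_\nu f_\nu\|^2}\le\exp\Big(-\frac w{16}\tr\big[Q(I+Q)^{-1}\big]\Big)\;\E\,e^{-\|\sum_\nu\zeta_\nu f_\nu\|^2}.
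\]
\end{lemma}

Such a $\zeta_\nu$ exists: take the difference of two independent Poisson variables of mean $w/4$.

\begin{proof}
View $\C^D$ as a real space with inner product $\langle x,y\rangle=\operatorname{Re}y^*x$. Let $t$ be the Gaussian vector with density proportional to $e^{-\|t\|^2/4}$, so that $e^{-\|x\|^2}=\E e^{i\langle t,x\rangle}$. Put
\[
\psi(t)=\sum_{\nu\ge1}\big(1-\cos\langle t,f_\nu\rangle\big),\qquad Z(\beta)=\E e^{-\beta\psi(t)} .
\]
By Fubini's theorem, the left-hand side of the claim is at most $Z(w)$, and the expectation on the right equals $Z(w/2)$. Let $\E_\beta$ denote expectation for the density proportional to $e^{-H}$, where $H=\beta\psi+\|t\|^2/4$. Since $-(\ln Z)'(\beta)=\E_\beta\psi$, it is enough to prove that
\begin{equation}\label{eq:energy}
\E_\beta\psi\ge\tfrac18\tr\big[Q(I+Q)^{-1}\big]\qquad(0\le\beta\le1).
\end{equation}

Fix $\nu\ge1$ and set
\[
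h=(I+Q)^{-1}f_\nu,\qquad\ell_\nu=\langle h,f_\nu\rangle=f_\nu^*(I+Q)^{-1}f_\nu\in[0,1],\qquad\gamma_\nu=\E_\beta\cos\langle t,f_\nu\rangle .
\]
The second derivative of $H$ in the direction $h$ satisfies, everywhere,
\[
\partial_h^2H\le\sum_{\nu'\ge1}|f_{\nu'}^*h|^2+\|h\|^2=h^*(I+Q)h=\ell_\nu .
\]
Integration by parts gives
\[
\E_\beta(\partial_hH)^2=\E_\beta\partial_h^2H\le\ell_\nu,\qquad
\ell_\nu\gamma_\nu=\E_\beta\partial_h\sin\langle t,f_\nu\rangle=\E_\beta\big[\sin\langle t,f_\nu\rangle\,\partial_hH\big].
\]
The Cauchy--Schwarz inequality and $\sin^2\le2(1-\cos)$ then yield $\ell_\nu\gamma_\nu^2\le2(1-\gamma_\nu)$. If $\gamma_\nu\ge1/2$, it follows that $1-\gamma_\nu\ge\ell_\nu/8$. The same is trivially true if $\gamma_\nu<1/2$. Summing over $\nu$ proves \eqref{eq:energy}, because $\sum_\nu\ell_\nu=\tr[Q(I+Q)^{-1}]$.
\end{proof}

\subsection{Replacing one row}

In Theorem \ref{thm:det} we may rescale so that $a=\tau=1$. By Lemma \ref{lem:two} and conditioning, we may also assume that
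\[
\xi_{jil}=h_{jil}+b_{jil}\chi_{jil},
\]
where $h_{jil}$ and $b_{jil}$ are constants, $|b_{jil}|\ge1$, and the $\chi_{jil}$ are independent $\{0,1\}$-valued variables of variance at least $w:=q/4$. Since $|\E e^{iu\chi}|^2=1-2\operatorname{Var}(\chi)(1-\cos u)$, these variables satisfy the hypothesis of Lemma \ref{lem:comp}. Let $\zeta_{jil}$ be as in that lemma, independent of each other and of everything else. Define vectors in $\C^n$ by
\[
x_{s,i}=\Big(\sum_jT_{sj}\xi_{jil}\Big)_{l=1}^n,\qquad y_{s,i}=\Big(\sum_jT_{sj}b_{jil}\zeta_{jil}\Big)_{l=1}^n .
\]
Thus $x_{s,i}$ is the $i$th row of $A_s$, and $y_{s,i}$ is its lazy version. Put $\kappa=w/64$.

\begin{lemma}\label{lem:row}
Fix $i$. For $1\le s\le m$ let $v_s\ge0$, and let $\Pi_s$ be an orthogonal projection of rank $d_s$ on $\C^n$. With $G=\prod_s\exp\big(-2\kappa d_sv_s/(1+v_s)\big)$,
\[
\E\,e^{-\sum_sv_s\|\Pi_sx_{s,i}\|^2}\le G\;\E\,e^{-\sum_sv_s\|\Pi_sy_{s,i}\|^2},\qquad \E\,e^{-\sum_sv_s\|\Pi_sy_{s,i}\|^2}\le G .
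\]
\end{lemma}

\begin{proof}
Let $V=\bigoplus_s\sqrt{v_s}\,\Pi_s$, acting on $\C^m\otimes\C^n$, and let $T_j$ be the $j$th column of $T$. We use Lemma \ref{lem:comp} with the vectors $f_{jl}=b_{jil}V(T_j\otimes e_l)$. Since $|b_{jil}|\ge1$,
\[
Q\succeq V(TT^*\otimes I_n)V^*\succeq VV^*=\bigoplus_sv_s\Pi_s .
\]
By monotonicity of eigenvalues, $\tr[Q(I+Q)^{-1}]\ge\sum_sd_sv_s/(1+v_s)$. This gives the first inequality. For the second, apply Lemma \ref{lem:comp} to the $\zeta_{jil}$ with $w/2$ in place of $w$, and bound the resulting expectation by $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

\begin{proof}
Let $\theta=e^{-\kappa}$, and let $\Lambda>0$ be chosen later. For a list $W$ of $n-d$ vectors in $\C^n$, $0\le d\le n$, define
\[
F(W)=\exp\big(-\Lambda\kappa^d\,d!\,\Gram(W)\big)\in(0,1].
\]
Suppose $d\ge1$, and let $\Pi$ project onto a $d$-dimensional subspace orthogonal to $W$. Then $\Gram(W,x)=\Gram(W)\|\Pi x\|^2$; if $W$ is linearly dependent, both sides vanish. Hence, with $v=\Lambda\kappa^{d-1}(d-1)!\Gram(W)$,
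\[
F(W,x)=e^{-v\|\Pi x\|^2},\qquad F(W)=e^{-\kappa dv}.
\]
By considering $v\ge1$ and $v\le1$ separately, we see that
\[
e^{-2\kappa dv/(1+v)}\le\max\{\theta^d,e^{-\kappa dv}\}\le\theta^d+(1-\theta^d)F(W).
\]
Let $\Sigma\subset\{1,\dots,m\}$, and for $s\in\Sigma$ let $W_s$ be a fixed list of $n-d_s$ vectors, $d_s\ge1$. Apply Lemma \ref{lem:row} with $v_s=0$ for $s\notin\Sigma$. Using $F\le1$, we obtain
\begin{align}
\E\prod_{s\in\Sigma}F(W_s,x_{s,i})&\le\E\prod_{s\in\Sigma}\Big[\theta^{d_s}F(W_s,y_{s,i})+(1-\theta^{d_s})F(W_s)\Big],\label{eq:s1}\\
\E\prod_{s\in\Sigma}F(W_s,y_{s,i})&\le\prod_{s\in\Sigma}\Big[\theta^{d_s}+(1-\theta^{d_s})F(W_s)\Big].\label{eq:s2}
\end{align}

We read these inequalities as the steps of a random process. For each $s$, start from the list $(x_{s,1},\dots,x_{s,n})$ and perform two sweeps. At each step, $d$ denotes one plus the number of vectors already deleted from that list. The coin tosses are independent for different $s$, and independent of the variables $\chi$ and $\zeta$.
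\begin{itemize}
\item \emph{First sweep.} For $i=1,\dots,n$: with probability $\theta^d$ replace $x_{s,i}$ by $y_{s,i}$, and otherwise delete it.
\item \emph{Second sweep.} For $i=1,\dots,n$, if the list has not been discarded and contains $y_{s,i}$: with probability $\theta^d$ discard the whole list, and otherwise delete $y_{s,i}$. On a discarded list we set $F=1$.
\end{itemize}
The $m$ processes are run simultaneously. Before a step concerning the index $i$, condition on the earlier coin tosses and on all $\chi_{ji'l},\zeta_{ji'l}$ with $i'\ne i$. Then \eqref{eq:s1}, in the first sweep, and \eqref{eq:s2}, in the second, show that the step does not decrease the expectation of the product of $F$ over the $m$ lists.

At the end each list is either discarded or empty, and which case occurs depends only on its own coin tosses. If $\pi_n$ is the probability that a given list is discarded, we conclude that
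\begin{equation}\label{eq:laplace}
\E\exp\Big(-\Lambda\sum_s|\det A_s|^2\Big)\le\big(\pi_n+e^{-\Lambda\kappa^nn!}\big)^m .
\end{equation}

Let $Y$ be the number of deletions from a given list in the first sweep. It stochastically dominates a binomial variable with parameters $n$ and $1-\theta$. Given $Y$, the list is discarded with probability at most $\sum_{d>Y}\theta^d\le\theta^Y/(1-\theta)$. Therefore
\[
\pi_n\le\frac{(1-(1-\theta)^2)^n}{1-\theta}.
\]
Also $1-\pi_n\ge\PP(Y=n)\ge\prod_{d\ge1}(1-\theta^d)>0$. Together these bounds give $c_1=c_1(q)>0$ such that $\pi_n\le e^{-3c_1n}$ for all $n\ge1$.

Choose $K>2c_1$ with $e^{-(K-2c_1)}\le1-e^{-c_1}$, and define $\Lambda$ by $\Lambda\kappa^nn!=Kn$. The right-hand side of \eqref{eq:laplace} is then at most $e^{-2c_1nm}$. By Markov's inequality,
\[
\PP\Big(\max_s|\det A_s|^2\le\frac{c_1n}{\Lambda}\Big)\le e^{c_1nm}e^{-2c_1nm}=e^{-c_1nm}.
\]
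Since $c_1n/\Lambda=(c_1/K)\kappa^nn!\ge(c_1\kappa/K)^nn!$, the theorem holds with $c_q=\min\{c_1,c_1\kappa/K\}$.
\end{proof}

\subsection{Two refinements for a single matrix}

Under stronger hypotheses one can improve either the probability or the radius. Both refinements are proved in Appendix \ref{app:prob}.

\begin{lemma}\label{lem:neg}
If the $n\times n$ matrix $A$ has independent entries with $\LL(A_{il},t)\le Mt$ for all $t>0$, then $\E\big(|\det A|^2/n!\big)^{-1/8}\le K_M^n$, where $K_M$ depends only on $M$.
\end{lemma}

\begin{lemma}\label{lem:sharp}
Let $A$ be the sum of a deterministic $n\times n$ matrix and a matrix with independent entries satisfying \eqref{eq:UI}. For every $\eta>0$ there are $c,K>0$, depending only on $\eta$ and $\omega$, such that
\[
\PP\big(|\det A|^2\le e^{-\eta n}n!\big)\le Ke^{-cn}.
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:k}: Empirical spectral distribution for large degree}\label{sec:k}

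\begin{proof}[Proof of Theorem \ref{thm:k}]
Take $\eta$, $R$ and the arcs from Lemma \ref{lem:pot}. Choose $\delta>0$ such that
\[
\delta\le1/R,\qquad\delta\le p\eta/2,\qquad\delta\big(1+\ln(A_0/\eta)\big)\le\eta/2 .
\]
We bound the probabilities that conditions (a) and (b) fail.

\emph{Condition (a).} Let $Y_i=\sum_{j,l}|\xi_{jil}|^2$. The $i$th row of $P(z)$ has squared norm at most $S_\alpha(z)Y_i$. Hadamard's inequality and $n!\ge(n/e)^n$ give
\begin{equation}\label{eq:had}
\sup_{\C^*}(u_P-U_\alpha)\le\frac1{2N}\sum_{i=1}^n\ln\frac{eY_i}n .
\end{equation}
The $Y_i$ are independent, and $\E Y_i^{p/2}\le n(k+1)B$ because $p\le2$. By Markov's inequality, the right-hand side of \eqref{eq:had} exceeds $\eta$ with probability at most
\[
e^{-p\eta N}\big(eB(k+1)\,n^{1-p/2}\big)^n\le e^{-p\eta N/2},
\]
provided that $(2-p)\ln n\le\delta k$ and $k$ is large.

\emph{Condition (b).} Fix an arc $\Gamma$. Its radius $r$ lies in $[\delta,1/\delta]$. Let
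\[
m=\min\{m_\delta(\alpha),\lceil\delta k\rceil\}\ge\tfrac\delta2\,m_\delta(\alpha).
\]
By \eqref{eq:m} there is a set $J$ of $m$ indices with $|\alpha_j|r^j\ge e^{-\delta k}\sqrt{S_\alpha(r)/(k+1)}$ for $j\in J$. Take the points $z_s=re^{i\theta_s}\in\Gamma$ given by Lemma \ref{lem:vand}, and put $T_{sj}=\alpha_jz_s^j$, so that $A_s=P(z_s)$. Keeping only the columns of $T$ in $J$, and using $m-1\le\delta k$ and $m\le k+1$, we find
\[
TT^*\succeq\tau^2I_m,\qquad\tau=\frac{e^{-\eta k/2}}{k+1}\sqrt{S_\alpha(r)} .
\]
By Theorem \ref{thm:det}, except with probability $e^{-c_qnm}$, there is an $s$ such that
\[
(u_P-U_\alpha)(z_s)\ge\frac1{2k}\ln\frac{c_qa^2\tau^2}{S_\alpha(r)}=-\frac\eta2-\frac1k\ln\frac{k+1}{a\sqrt{c_q}} .
\]
This is at least $-\eta$ for large $k$. The number of arcs depends only on $\ve$, and $N\ge n\,m_\delta(\alpha)/2$. A union bound therefore proves \eqref{eq:main}.

Suppose now that $\LL(\xi,t)\le Mt$. Fix $z\in\Gamma$ and an index $j$ with $|\alpha_jz^j|^2\ge S_\alpha(z)/(k+1)$. Adding an independent variable does not increase the concentration function, so Lemma \ref{lem:neg} applies to $P(z)/(\alpha_jz^j)$. It gives
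\[
\PP\big((u_P-U_\alpha)(z)<-\eta\big)\le e^{-\eta N/4}(k+1)^{n/8}K_M^n\le e^{-\eta N/8}
\]
for large $k$. This proves the last assertion.
\end{proof}

\begin{remark}\label{rem:heavy}
For $p<2$ the condition $\ln n\le O(\delta k)$ cannot be dropped or replaced by $\ln n=O(k)$. Let $\beta>0$, $n=\lceil e^{\beta k}\rceil$ and $\alpha_j=1$. Let $C_1,\dots,C_k$ have standard complex Gaussian entries. Let the entries of $C_0$ be $g(1+\rho^{-1/p}\chi)$, where $g$ is standard complex Gaussian and $\chi$ is an independent Bernoulli variable of mean $\rho=2\ln n/n$. The densities and the $p$th moments are bounded.

With $\gamma=\beta(1/p-1/2)$, the entries of $C_0$ have variance $e^{2\gamma k+o(k)}$. By the second moment identity \eqref{eq:second} below and Jensen's inequality, the mean of $u_P$ over $|z|=e^\gamma$ is at most $\gamma+o(1)$ with probability tending to one. Also with probability tending to one, the positions where $\chi=1$ contain a permutation \cite{ER}. In Gaussian elimination along this permutation, the inverse modulus of each pivot has conditional expectation $O(\rho^{1/p})$. Hence $u_P(0)\ge\gamma-o(1)$ with probability tending to one. Jensen's formula now gives $\mu_P(|z|\le e^{\gamma/2})\to0$ in probability, whereas $\mu_\alpha$ tends to the uniform measure on the unit circle.
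\end{remark}

\begin{remark}
Moments were used only for condition (a). Suppose that $n$ is fixed, that $C_0,C_1,\dots$ is a single sequence, and that its entries are copies of a non-constant $\xi$ with $\E\ln(1+|\xi|)<\infty$. Then the right-hand side of \eqref{eq:had} is at most $o(1)$ almost surely. So $\dist(\mu_P,\mu_\alpha)\to0$ almost surely as long as $m_\delta(\alpha^{(k)})/\ln k\to\infty$ for every $\delta$. This is a matrix analogue of the scalar results in \cite{IZ,BD}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}: Empirical spectral distribution for arbitrary size and degree}\label{sec:n}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:anti}, Theorem \ref{thm:k} applies with $p=2$. It gives $\delta$ and an integer $k_0$ such that \eqref{eq:main} holds for all $n$ when $k\ge k_0$. If $k<k_0$ then $m_\delta(\alpha)\le k_0$, so it suffices to prove a bound $Ke^{-cn}$. We use Lemma \ref{lem:pot} again.

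For fixed $z$, the entries of $P(z)$ are independent and centred, with variance $S_\alpha(z)$. The $n!$ terms in the expansion of the determinant are therefore orthogonal, and
\begin{equation}\label{eq:second}
\E|\det P(z)|^2=n!\,S_\alpha(z)^n .
\end{equation}
Let $X$ be the $\sigma$-average of $(u_P-U_\alpha)^+$ over $\Omega$. By Jensen's inequality and \eqref{eq:second},
\[
\E e^{2NX}\le\frac1{\sigma(\Omega)}\int_\Omega\big(1+\E e^{2N(u_P-U_\alpha)}\big)\dd\sigma=2 .
\]
So (a) fails with probability at most $2e^{-2\eta N}$.

Next fix one point $z$ on each arc, and let $A=P(z)/\sqrt{S_\alpha(z)}$. Its entries are independent, centred and of variance one, and $|A_{il}|^2\le\sum_j|\xi_{jil}|^2\le k_0\max_j|\xi_{jil}|^2$. They consequently satisfy \eqref{eq:UI} with $k_0^2\,\omega(L/\sqrt{k_0})$ in place of $\omega(L)$. By Lemma \ref{lem:sharp}, $(u_P-U_\alpha)(z)\ge-\eta/(2k)$ except with probability $Ke^{-cn}$. A union bound over the arcs completes the proof.
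\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:as}]
Item 1 follows from Theorem \ref{thm:main}, the bound $m_\delta\ge1$ and the Borel--Cantelli lemma.

For item 2, the functions $t\mapsto v(t)+t\ln r$ with $\delta\le r\le1/\delta$ are equicontinuous on $[0,1]$. Each of them stays within $\delta/2$ of its maximum on an interval whose length is bounded below independently of $r$. Hence $m_\delta(\alpha^{(k)})\ge c'k$ for some $c'>0$ and all large $k$, and so for all $k$ after decreasing $c'$. Theorem \ref{thm:main} gives a bound $Ke^{-cnk}$, which is summable over all pairs $(n,k)$.

For item 3, Theorem \ref{thm:k} with $p=2$ gives the same summable bound for $k\ge k_0$. It remains to check that $\mu_{\alpha^{(k)}}\to\mu$. The potentials are $1$-Lipschitz in $\ln|z|$, so their convergence is locally uniform on $\C^*$. Thus $\int\varphi\dd\mu_{\alpha^{(k)}}\to\int\varphi\dd\mu$ for every smooth $\varphi$ that is constant near $0$ and near $\infty$. Such functions are dense in $C(\widehat\C)$.
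\end{proof}

For weights with a continuous profile, $U_{\alpha^{(k)}}(z)\to\max_{0\le t\le1}\big(v(t)+t\ln|z|\big)$. Item 2 therefore has the following almost sure consequences for every entry law of mean zero and variance one, including random signs.
\begin{itemize}
\item \textbf{Kac and hyperbolic polynomials.} If $\alpha_j=1$, or if $|\alpha_j|^2=\binom{b+j-1}{j}$ with $b>0$ fixed, then $v=0$. As $k\to\infty$, the ESD tends to the uniform measure on the unit circle, uniformly in $n$.
\item \textbf{Elliptic polynomials.} If $|\alpha_j|^2=\binom kj$, then $2v(t)=-t\ln t-(1-t)\ln(1-t)$, and $\mu_\alpha$ has density $\pi^{-1}(1+|z|^2)^{-2}$ for every $k$. The ESD tends to this measure as $nk\to\infty$ in any manner.
\item \textbf{Weyl polynomials.} If $|\alpha_j|^2=k^j/j!$, then $2v(t)=t-t\ln t$. As $k\to\infty$, the ESD tends to the uniform measure on the unit disk, uniformly in $n$.
\end{itemize}

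\begin{remark}\label{rem:exp}
The exponent in \eqref{eq:main} has the right order for every $n$, $k$ and $1\le m\le k+1$. Let $\alpha_j=1$ for $j<m$ and $\alpha_j=0$ otherwise. Then $\min\{m,\delta k/\ln(1/\delta)\}\le m_\delta(\alpha)\le m$, so $m_\delta(\alpha)$ is of order $m$. Give the entries the law
\begin{equation}\label{eq:lazy}
\PP(\xi=0)=\tfrac12,\qquad\PP(\xi=\sqrt2)=\PP(\xi=-\sqrt2)=\tfrac14 .
\end{equation}
With probability $2^{-nm}$ the first row of $P$ vanishes identically, and then $P$ is not regular.

Uniform integrability cannot be omitted when $k$ is bounded. For example, the entries of $C_0$ could be $\pm1/2$ except on an event of probability $n^{-3}$ that carries the rest of the variance. This has the effect of halving $\alpha_0$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} remains true if a constant of modulus at most $B$, depending on $j$, is added to all the entries of $C_j$; the constants then also depend on $B$. Indeed, Theorem \ref{thm:k} and Lemma \ref{lem:sharp} allow such shifts. The mean of $P(z)$ has rank at most one, so the same expansion that gave \eqref{eq:second} now gives $\E|\det P(z)|^2\le n!\,S_\alpha(z)^n\big(1+n(k+1)B^2\big)$. The extra factor is harmless.
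\end{remark}

\section{Proof of Theorem \ref{thm:iff}: The exact condition for universality}\label{sec:iff}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:main} shows that item 2 implies item 1. Suppose that item 1 holds and item 2 fails, and use the law \eqref{eq:lazy}. We drop the index $t$ and pass to subsequences freely. We may assume that $n$ is constant and that $m_\delta(\alpha)$ is bounded for some $\delta$. We may also assume that $k\to\infty$, since otherwise $P=0$ with probability bounded away from zero. Normalize the weights by $\max_j|\alpha_j|=1$.

Take a radius attaining the minimum in \eqref{eq:m}; we may assume that these radii converge to some $r$. Let $J$ be the corresponding set of indices, whose size is bounded, and let $j_0\in J$ be a dominant index. Let $\alpha'$ and $P'$ be obtained by setting the weights in $J$ to zero. By the Lipschitz property we may assume that, locally uniformly on $\C^*$,
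\[
U_\alpha\to U,\qquad U_{\alpha'}\to U',\qquad\tfrac1k\ln|\alpha_{j_0}z^{j_0}|\to\ell ,
\]
where $U'\equiv-\infty$ is allowed. Then $\Delta U=2\pi\mu$ on $\C^*$, the function $\ell$ is affine in $\ln|z|$, and
\[
\ell\le U,\qquad\ell(r)=U(r),\qquad U'\le U,\qquad U'(r)\le U(r)-\delta .
\]
Since the entries are bounded, every realization satisfies
\begin{equation}\label{eq:norm}
u_{P'}(z)\le\tfrac1k\ln\|P'(z)\|\le U_{\alpha'}(z)+o(1).
\end{equation}
Any prescribed admissible values of the matrices $C_j$, $j\in J$, occur with probability bounded away from zero, independently of $P'$. Moreover, by item 1, in any events of probability bounded away from zero we can select realizations along which $\mu_P\to\mu$.

\emph{Case 1: $U-U'$ is a constant $\gamma\in[\delta,\infty]$.} The set $W=\{U'<\ell\}=\{U-\ell<\gamma\}$ is an open annulus containing $|z|=r$. We claim that $\mu(W)>0$. Otherwise $U-\ell$ would be harmonic on $W$ with an interior minimum, so it would vanish on $W$. By continuity this would force $W=\C^*$, contrary to $\mu(\C^*)>0$.

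Choose an open set $W_0$, relatively compact in $W$, with $\mu(W_0)>0$. On the event that $C_{j_0}=\sqrt2I$ and $C_j=0$ for the other $j\in J$, we have $P(z)=\sqrt2\alpha_{j_0}z^{j_0}I+P'(z)$. By \eqref{eq:norm}, this matrix is invertible throughout $W_0$ for large $k$. Hence $\mu_P(W_0)=0$, which contradicts $\mu_P\to\mu$.

\emph{Case 2: there are $z_1,z_2\in\C^*$ with $(U'-U)(z_1)<(U'-U)(z_2)$.} By Theorem \ref{thm:det} with $m=1$, we have $u_{P'}(z_2)\ge U'(z_2)-o(1)$ with probability bounded away from zero. Intersect this event with the event that $C_j=0$ for all $j\in J$, on which $P=P'$, and select realizations with $\mu_P\to\mu$.

The subharmonic functions $u_P$ are locally bounded above by \eqref{eq:norm}, and they do not tend to $-\infty$ at $z_2$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, a subsequence converges in $L^1_{loc}(\C^*)$ to a subharmonic function $u$, and $u(z_2)\ge\limsup u_P(z_2)\ge U'(z_2)$. By \eqref{eq:norm}, $u\le U'\le U$. Since $\Delta u=2\pi\mu=\Delta U$, the function $u-U$ is harmonic and non-positive on $\C^*$, and is therefore constant. Thus
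\[
(U'-U)(z_2)\le(u-U)(z_2)=(u-U)(z_1)\le(U'-U)(z_1),
\]
a contradiction.
\end{proof}

\section{Further work}\label{sec:further}

We have determined the order of the exponent in \eqref{eq:main}, but not the best dependence of $c$ on $\ve$. Under higher moment assumptions it would be natural to look for a local law down to the spacing of the eigenvalues. The lower bound in Remark \ref{rem:exp} comes from singular polynomials, and deviations of regular ones may be much rarer. Our proofs do not cover monic polynomials or dependent entries, for which a law uniform in $n$ and $k$ would complement \cite{BNm,SZ}.

\appendix

\section{Appendix: Logarithmic potential}\label{app:pot}

\begin{proof}[Proof of Lemma \ref{lem:pot}]
Condition (b) implies that $P$ is regular. Smooth functions that are constant near $0$ and near $\infty$ are dense in $C(\widehat\C)$, and the set of pairs of probability measures at distance at least $\ve$ is compact. Hence there are finitely many such functions $\varphi$, and a number $\ve'>0$, such that $\dist(\mu,\mu')\le\ve$ whenever $|\int\varphi\dd(\mu-\mu')|\le\ve'$ for each of them. Let $\Omega_0=\{1/R_0\le|z|\le R_0\}$ contain the supports of all the $\Delta\varphi$. Since $\varphi-\varphi(\infty)$ has compact support in $\C$,
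\[
\int\varphi\dd(\mu_P-\mu_\alpha)=\frac1{2\pi}\int_{\Omega_0}(u_P-U_\alpha)\,|z|^2\Delta\varphi\dd\sigma .
\]
Set $R=eR_0$. It is enough to bound $\int_{\Omega_0}|u_P-U_\alpha|\dd\sigma$ by $245\,\eta\,\sigma(\Omega)$, and then to take $\eta$ small.

We work in the coordinate $\ln z$, on the flat cylinder $\C/2\pi i\mathbb Z$. There $\sigma$ is the area, $u_P$ is subharmonic and $U_\alpha$ is $1$-Lipschitz. Take a maximal $\eta$-separated subset of $\Omega_0$, and let the arcs $\Gamma_\nu$ be centred at its points. By (b), each $\Gamma_\nu$ contains a point $w_\nu$ with $u_P(w_\nu)\ge U_\alpha(w_\nu)-\eta$. The closed disks $D_\nu$ of centre $w_\nu$ and radius $2\eta$ cover $\Omega_0$ and lie in $\Omega$. No point belongs to more than $49$ of them, because a disk of radius $3\eta$ contains at most $49$ points that are $\eta$-separated.

The sub-mean value inequality gives $\int_{D_\nu}(U_\alpha-u_P)\dd\sigma\le3\eta\,\sigma(D_\nu)$. Therefore
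\[
\int_{D_\nu}|u_P-U_\alpha|\dd\sigma\le3\eta\,\sigma(D_\nu)+2\int_{D_\nu}(u_P-U_\alpha)^+\dd\sigma .
\]
Summing over $\nu$ and using (a), we obtain the bound $49\cdot5\eta\,\sigma(\Omega)$.
\end{proof}

\section{Appendix: Random variables and random matrices}\label{app:prob}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $\nu$ be the law of $\xi$, and let $\rho(x)=\nu\{y:|y-x|>1\}\in[q,1]$. For bounded measurable $f$, symmetry gives
\[
\int f\dd\nu=\iint_{|x-y|>1}\frac12\Big(\frac{f(x)}{\rho(x)}+\frac{f(y)}{\rho(y)}\Big)\dd\nu(x)\dd\nu(y).
\]
So $\nu$ is a mixture of laws on pairs $\{x,y\}$ with $|x-y|>1$, whose two masses are proportional to $\rho(y)$ and $\rho(x)$. The product of these masses is $\rho(x)\rho(y)/(\rho(x)+\rho(y))^2\ge q/(1+q)^2\ge q/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Choose $L\ge2$ with $\omega(L)\le1/16$, and let $q=1/(4(L+2)^2)$. Suppose that $\PP(|\xi-w|\le1/2)>1-q$ for some $w$. Chebyshev's inequality gives $|w|\le2$, and hence
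\[
1\le\E|\xi-w|^2\le\tfrac14+(L+2)^2q+4\omega(L)\le\tfrac34,
\]
a contradiction.
\end{proof}

In the next two proofs we use that $|\det A|$ is the product, over $i$, of the distances from the $i$th row to the span of the preceding rows. If those rows are linearly independent, this distance is $\|\Pi x\|$, where $x$ is the $i$th row and $\Pi$ is an orthogonal projection of rank $d=n-i+1$ that is independent of $x$.

\begin{proof}[Proof of Lemma \ref{lem:neg}]
Fix $\Pi$ of rank $d$. There is an $l$ with $\|\Pi e_l\|^2\ge d/n$. Given the other coordinates of $x$, we have $\|\Pi x\|\ge\|\Pi e_l\|\,|x_l-w|$ for some constant $w$. Therefore
\[
\PP(\|\Pi x\|\le t\sqrt d)\le Mt\sqrt n .
\]
In particular, the rows are almost surely linearly independent.

The entries satisfy $\LL(A_{il},a)\le1/2$ with $a=1/(2M)$. Apply Lemma \ref{lem:row} with $m=1$, $k=0$ and $v_1=1$, and average over the mixture of Lemma \ref{lem:two}. This gives $\E e^{-\|\Pi x\|^2/a^2}\le e^{-\kappa d}$. For $t\le a\sqrt{\kappa/2}$ it follows that $\PP(\|\Pi x\|\le t\sqrt d)\le e^{-\kappa d/2}$. The geometric mean of the two bounds is
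\[
\PP(\|\Pi x\|\le t\sqrt d)\le(Mt)^{1/2}n^{1/4}e^{-\kappa d/4}\le K_1t^{1/2}(n/d)^{1/4},
\]
where $K_1$ depends only on $M$. After enlarging $K_1$, the last bound holds for all $t>0$. Integration yields $\E(\|\Pi x\|^2/d)^{-1/8}\le(1+K_1)(n/d)^{1/4}$. Multiply these conditional bounds over $d=1,\dots,n$ and use $n^n/n!\le e^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sharp}]
Let $\gamma\in(0,1/2)$. We first show that, if $\Pi$ has rank $d\ge\gamma n$, then any row $x$ satisfies
\begin{equation}\label{eq:distance}
\PP\big(\|\Pi x\|^2\le(1-\gamma)d\big)\le Ke^{-cn},
\end{equation}
with constants depending only on $\gamma$ and $\omega$. The argument follows the distance estimate in \cite{TVK}.

Let $\xi_1,\dots,\xi_n$ be the centred coordinates of $x$. Put $\rho=\gamma^2/8$ and choose $L\ge1$ with $\omega(L)\le\rho$. By Hoeffding's inequality, the set $I=\{l:|\xi_l|>L\}$ has at most $2\rho n$ elements, except with probability $e^{-2\rho^2n}$. Condition on such an $I$ and on the coordinates in it. The other $\xi_l$ remain independent and are bounded by $L$. Their second moments are at least $1-\rho$ and their means have modulus at most $2\rho$, so their variances are at least $1-2\rho$. Conditionally, therefore,
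\[
\E\|\Pi x\|^2\ge(1-2\rho)\sum_{l\notin I}\Pi_{ll}\ge(1-2\rho)(d-2\rho n)\ge(1-\gamma/2)d .
\]
By \eqref{eq:tal}, the median of $\|\Pi x\|$ is at least $\sqrt{(1-\gamma/2)d}-8L$. A second application of \eqref{eq:tal} gives \eqref{eq:distance}.

Let $r=\lceil\gamma n\rceil$. By \eqref{eq:distance} and a union bound, except with exponentially small probability the first $n-r$ rows have Gram determinant at least $(1-\gamma)^nn!/r!$. By the Cauchy--Binet formula, they then contain a square submatrix $A_{11}$ of order $n-r$ such that
\[
|\det A_{11}|^2\ge(1-\gamma)^n\,\frac{n!}{r!}\binom nr^{-1}.
\]
Choose $A_{11}$ as a function of these rows, and condition on all entries outside the complementary $r\times r$ block $A_{22}$. The Schur complement of $A_{11}$ is $A_{22}$ plus a fixed matrix. By Lemma \ref{lem:anti} and Theorem \ref{thm:det} with $m=1$, the squared modulus of its determinant exceeds $(c_q/4)^rr!$, except with probability $e^{-c_qr}$. Altogether, except with probability $Ke^{-cn}$,
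\[
|\det A|^2>n!\,(1-\gamma)^n\,(c_q/4)^r\binom nr^{-1}.
\]
If $\gamma$ is small enough in terms of $\eta$ and $q$, this is at least $e^{-\eta n}n!$ for all large $n$. The remaining values of $n$ are covered by enlarging $K$.
\end{proof}

\end{document}
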